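\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title{A Greedy Algorithm for Multiple-Source Multiple-Sink Maximum Flow
in Directed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that maximum flow in a directed planar graph with any
number of sources and sinks can be computed in $O(n^{1.5}\log n)$ time. The
algorithm is one greedy pass over the nodes. It calls no flow subroutine, and
needs only planar separators and textbook shortest-path algorithms.
\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the theorem of Mozes~\cite{Mozes} that the
following problem can be solved in $O(n^{1.5}\log n)$ time.
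\begin{itemize}
\item {\em Input:} an $n$-node directed graph $G$ embedded in the plane, a real
capacity $c(a)\ge 0$ for each arc $a$, and disjoint sets $S$ of sources and $T$
of sinks.
\item {\em Output:} a maximum flow from $S$ to $T$.
\end{itemize}

Mozes's algorithm, like the earlier one of Nussbaum~\cite{Nussbaum}, is built on
an algorithm for many sources and one sink~\cite{BWN,KM10}. Borradaile, Klein,
Mozes, Nussbaum and Wulff-Nilsen~\cite{BKMNW} later achieved $O(n\log^3 n)$
time, which was slightly improved in~\cite{GK}. The simplest earlier proof we
know of is their algorithm with its fast shortest-path data structures removed.
That version still needs simple cycle separators, a recursion with up to six
auxiliary terminals, three procedures for repairing the flow on a separator, and
a planar maximum $st$-flow algorithm~\cite{BK}. The recent algorithms for
general graphs~\cite{CKLPGS,NearLinear} require integer capacities and have
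running times that depend on their size, so they do not imply the theorem.

Our algorithm gives each node a target outflow: huge at a source, hugely
negative at a sink, and zero elsewhere. It visits the nodes in turn and fixes
each outflow as close to its target as the earlier choices permit. A single
exchange argument shows that this exposes a minimum cut; it replaces the
invariants on residual paths in the earlier proofs. If the unvisited nodes stay
connected, each choice is determined by two distances in the dual graph, and
Floyd--Warshall supplies these. The separator theorem is the only non-textbook
result we use without proof. The algorithm is deterministic, and only adds,
subtracts and compares capacities. It is slower than that of~\cite{BKMNW}; its
merit is simplicity.

Several ingredients are known. Balancing the nodes of one path or separator in
turn is the technique of~\cite{JV,Nussbaum,Mozes,BKMNW}, and our loop can be seen
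as extending it to a whole spanning tree. The greedy rule is an instance of the
one Lov\'asz~\cite{Lovasz} used for jump systems. Routing flow on a spanning tree
and correcting it by dual distances is due to Miller and Naor~\cite{MN}, and
Lemma~\ref{lem:dual} is their criterion for the graph in which the unvisited
nodes are contracted. For a single sink, Klein and Mozes~\cite{KM11} repair an
overloaded spanning tree from the leaves up in
$O(\mathrm{diameter}\cdot n\log n)$ time. Our distance tables are a form of
nested dissection~\cite{LRT}. The final conversion to a feasible flow is
standard~\cite{JV,KNK,KN}, and we include its proof. What is new here is that one
greedy pass, in the order of Lemma~\ref{lem:order}, efficiently solves the whole
problem.

\section{Preliminaries}
Let $G=(V,A)$. As in~\cite{Mozes}, there are no self-loops or parallel arcs, so
$|A|=O(n)$. Connectivity and degrees in $G$ ignore directions. We may assume that
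$G$ is connected, that $n\ge2$, and that all degrees are at most three. For the
last assumption, replace each node of degree $d>3$ by a directed $d$-cycle whose
arcs have capacity $\sum_a c(a)$, attach the $d$ old arcs to distinct nodes of
the cycle in their cyclic order, and let one of these nodes inherit any role as
source or sink. This keeps the graph planar and of size $O(n)$. Every feasible
flow extends around the cycles, and contracting them takes a feasible flow back
to one of the same value.

We write $\delta(X)$ for the set of arcs with exactly one end in $X\subseteq V$.

\subsection{Separators and Clusters}
Lipton and Tarjan~\cite{LT} proved the following. In an $m$-node planar graph
with non-negative node weights, one can find in $O(m)$ time a {\em separator}: a
set of at most $\sqrt{8m}$ nodes whose deletion leaves no component with more
than $2/3$ of the total weight. We use unit weights.

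Define a tree of node sets, called {\em clusters}, with root $V$. If a cluster
$X$ is not a singleton, find a separator $Z$ of $G[X]$. The {\em children} of $X$
are the singletons of $Z$ and the components of $G[X]-Z$. Every cluster induces a
connected subgraph. The clusters at depth $d$ are disjoint and have at most
$(2/3)^d n$ nodes each, so the tree has depth $O(\log n)$ and is built in
$O(n\log n)$ time.

\begin{lemma}\label{lem:order}
In $O(n\log n)$ time we can number the nodes $v_1,\dots,v_n$ so that every
cluster is an interval, and every $v_i$ with $i<n$ is joined to a later node by
an arc $a_i$ (in either direction).
\end{lemma}
\begin{proof}
We order a cluster $X$ so that it ends with a prescribed node $z$ and each of its
other nodes has a later neighbor in $X$. Contract each child of $X$ in $G[X]$,
take a spanning tree of the result rooted at the child containing $z$, and list
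the children in postorder. Recursively order the root child to end with $z$, and
each other child to end with its endpoint of the tree arc to its parent. This
takes $O(|X|)$ time per cluster.
\end{proof}

\subsection{Flow}
For $f:A\to\mathbb{R}$, the {\em outflow} $\out_f(v)$ is the sum of $f$ over arcs
leaving $v$ minus its sum over arcs entering $v$. For $U\subseteq V$, put
$\out_f(U)=\sum_{v\in U}\out_f(v)$, and let $\capa(U)$ be the total capacity of
the arcs leaving $U$. Note that $\out_f(V\setminus U)=-\out_f(U)$.

We call $f$ a {\em pseudoflow} if $0\le f\le c$; then $\out_f(U)\le\capa(U)$. It
is a {\em feasible flow} if also $\out_f(v)=0$ at every {\em non-terminal}
$v\notin S\cup T$, and its {\em value} is then $-\out_f(T)$. If $U$ contains $S$
and avoids $T$, this value equals $\out_f(U)$, so a feasible flow with
$\out_f(U)=\capa(U)$ is maximum. A {\em residual path} may traverse an arc $a$
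forward if $f(a)<c(a)$, and backward if $f(a)>0$.

\subsection{The Dual Graph}
Let $\ell(a)$ and $r(a)$ be the faces to the left and right of the arc $a$. Given
$g:A\to\mathbb{R}$, the {\em dual graph} has the faces of $G$ as its vertices,
and has two {\em edges} for each arc $a$:
\[
\ell(a)\to r(a)\ \text{ of length } c(a)-g(a),
\qquad
r(a)\to \ell(a)\ \text{ of length } g(a).
\]
For a function $\phi$ on faces, put $\nabla\phi(a)=\phi(r(a))-\phi(\ell(a))$. The
outflow of $\nabla\phi$ is zero at every node, since the sum telescopes around
the node. Call $\phi$ a {\em potential} for a set of edges if $\phi(q)-\phi(p)$
is at most the length of $p\to q$ for each of them. Thus
\begin{equation}\label{eq:pot}
\text{$\phi$ is a potential for the edges of $a$}
\iff 0\le g(a)+\nabla\phi(a)\le c(a).
\end{equation}
Recall that a graph without negative cycles has a potential, and that the
distances from a fixed vertex form one if they are all finite.

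\section{The Algorithm}
Fix $M>\sum_a c(a)$. The {\em target} $b(v)$ is $M$ for a source, $-M$ for a sink,
and $0$ for a non-terminal. Let $A_i$ be the set of arcs with an end among
$v_1,\dots,v_i$, and let $H_i(g)$ be the dual graph with only the edges of the
arcs in $A_i$. Note that $a_i\in A_i\setminus A_{i-1}$ and $A_{n-1}=A$.

\begin{algorithm}
\caption{GreedyMaxFlow(graph $G$, sources $S$, sinks $T$)}\label{alg:main}
\begin{algorithmic}[1]
\STATE let $g:=0$, and let $H$ consist of the faces of $G$ and no edges
\FOR{$i=1,\dots,n-1$}
  \STATE insert into $H$ the edges of all arcs in $A_i\setminus A_{i-1}$ other
  than $a_i$
  \STATE $I:=[\,-\dist_H(\ell(a_i),r(a_i)),\ c(a_i)+\dist_H(r(a_i),\ell(a_i))\,]$
  \label{line:interval}
  \STATE set $g(a_i)$ to the number in $I$ that brings $\out_g(v_i)$ closest to
  $b(v_i)$ \label{line:choose}
  \STATE insert into $H$ the edges of $a_i$
\ENDFOR
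\STATE $f:=g+\nabla\phi$, where $\phi$ gives the distances in $H$ from some face
$o$ \label{line:phi}
\STATE cancel the flow cycles of $f$, then lower $f$ to balance the non-terminals
\label{line:convert}
\end{algorithmic}
\end{algorithm}

The function $g$ is supported on the spanning tree $a_1,\dots,a_{n-1}$ and may
violate capacities. It serves to record the chosen outflows, which
Line~\ref{line:phi} realizes by a pseudoflow. After iteration $i$ we have
$H=H_i(g)$, and $g$ never changes again on $A_i$. In particular $\out_g(v_i)$ has
reached its final value, which we call $x_i$.

Line~\ref{line:convert} is spelled out in the proof of Theorem~\ref{thm:correct}.
The distances are computed in Section~\ref{sec:time}.

\subsection{Correctness}

\begin{lemma}\label{lem:dual}
For any $g:A\to\mathbb{R}$ and $i<n$, the graph $H_i(g)$ has no negative cycle if
and only if some pseudoflow has the same outflows as $g$ at $v_1,\dots,v_i$.
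\end{lemma}
\begin{proof}
If $H_i(g)$ has no negative cycle, it has a potential $\phi$. By~\eqref{eq:pot},
the function equal to $g+\nabla\phi$ on $A_i$ and to zero elsewhere is such a
pseudoflow.

Conversely, let $f$ be such a pseudoflow, and consider a simple cycle of
$H_i(g)$. If it consists of the two edges of an arc $a$, its length is
$c(a)\ge0$. Otherwise it traces a Jordan curve. For the set $U$ of nodes on one
side, the curve crosses the arcs leaving $U$ from left to right, the arcs
entering $U$ from right to left, and no others. So $\delta(U)\subseteq A_i$, and
the cycle has length $\capa(U)-\out_g(U)$. The nodes $v_{i+1},\dots,v_n$ are
connected by the arcs $a_{i+1},\dots,a_{n-1}$, which are not in $A_i$, so they
all lie on the same side. Hence $U$ or its complement is contained in
$\{v_1,\dots,v_i\}$. In both cases $\out_g(U)=\out_f(U)\le\capa(U)$.
\end{proof}

Let $F_i$ be the set of pseudoflows with outflow $x_j$ at $v_j$ for all $j\le i$.

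\begin{lemma}[greedy lemma]\label{lem:greedy}
The graph $H$ never has a negative cycle. For $1\le i<n$, the set $F_i$ is
non-empty, and no member of $F_{i-1}$ has its outflow at $v_i$ closer to $b(v_i)$
than $x_i$ is.
\end{lemma}
\begin{proof}
We use induction on $i$, starting from $0\in F_0$. In iteration $i$, let
$g_\lambda$ be $g$ with $g(a_i)$ set to $\lambda$. As $\lambda$ varies, the
outflow of $g_\lambda$ stays $x_j$ at each $v_j$ with $j<i$, and takes every real
value at $v_i$. By Lemma~\ref{lem:dual}, this value is attained by a member of
$F_{i-1}$ if and only if $H_i(g_\lambda)$ has no negative cycle. It suffices to
show that this happens exactly for $\lambda\in I$.

It happens for some $\lambda$, because $F_{i-1}\ne\emptyset$. So the graph $H$ in
Line~\ref{line:interval}, which is $H_i(g_\lambda)$ without the edges of $a_i$,
has no negative cycle. A simple negative cycle of any $H_i(g_\lambda)$ must
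therefore use exactly one edge of $a_i$. There is no such cycle if and only if
\[
\lambda+\dist_H(\ell(a_i),r(a_i))\ge0
\quad\text{and}\quad
c(a_i)-\lambda+\dist_H(r(a_i),\ell(a_i))\ge0. \qedhere
\]
\end{proof}

In Line~\ref{line:phi}, $H$ is the whole dual graph, which is strongly connected.
So $\phi$ is a potential, and $f\in F_{n-1}$ by~\eqref{eq:pot}. For this $f$, let
\[
P=\{v:\out_f(v)<b(v)\},\qquad N=\{v:\out_f(v)>b(v)\}.
\]
By the choice of $M$ we have $S\subseteq P$ and $T\subseteq N$.

\begin{lemma}[exchange lemma]\label{lem:exchange}
No residual path leads from $P$ to $N$.
\end{lemma}
\begin{proof}
Pushing a small amount along such a path moves the outflows at both ends closer
to their targets and changes no other outflow. If $v_i$ is the earlier of the two
ends, the new pseudoflow lies in $F_{i-1}$ and contradicts
Lemma~\ref{lem:greedy}.
\end{proof}

The rest of this subsection is the standard conversion to a feasible flow.

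\begin{lemma}[\cite{KNK,KN}]\label{lem:cancel}
In $O(n\log n)$ time, a pseudoflow $f$ can be lowered to a pseudoflow with the
same outflows whose positive arcs form no directed cycle.
\end{lemma}
\begin{proof}
Give each edge $\ell(a)\to r(a)$ length $0$ and each edge $r(a)\to\ell(a)$ length
$f(a)$, and compute the distances $\psi$ from a fixed face by Dijkstra's
algorithm. Then $f'=f+\nabla\psi$ satisfies $0\le f'\le f$. Suppose a simple
directed cycle of $G$ has the fixed face on its right side. A shortest path to a
face on its left side crosses some arc $a$ of the cycle from right to left, and
then $f'(a)=0$. Repeating this step on $f'$, with left and right exchanged,
removes the remaining cycles.
\end{proof}

\begin{theorem}\label{thm:correct}
Line~\ref{line:convert} can be carried out in $O(n\log n)$ time and yields a
maximum flow.
\end{theorem}
\begin{proof}
Let $R\supseteq P$ be the set of nodes reachable from $P$ by residual paths. It
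contains $S$, and by Lemma~\ref{lem:exchange} it avoids $N\supseteq T$. Hence
non-terminals have outflow at most $0$ inside $R$ and at least $0$ outside. Arcs
leaving $R$ are saturated and arcs entering $R$ are empty; equivalently,
$\out_f(R)=\capa(R)$. These properties depend only on the outflows, so they
persist when we apply Lemma~\ref{lem:cancel}.

Now sort the nodes topologically along the positive arcs. Visit the non-terminals
of $R$ in reverse order, and at each one lower the flow on entering arcs until
its outflow is zero. The only side effect is to decrease outflows at
topologically earlier nodes of $R$. Symmetrically, visit the non-terminals
outside $R$ in forward order and lower the flow on leaving arcs. This takes
linear time and changes no arc of $\delta(R)$. The result is a feasible flow with
$\out_f(R)=\capa(R)$, so it is maximum.
\end{proof}

\subsection{Running Time}\label{sec:time}
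It remains to compute the distances in Lines~\ref{line:interval}
and~\ref{line:phi}. A face is {\em inner} to a cluster $X$ if all its nodes are
in $X$. Let $\partial X$ be the set of faces with nodes both inside and outside
$X$. These are the faces beside the arcs of $\delta(X)$, so
$|\partial X|\le2|\delta(X)|$. For a non-singleton $X$, let $W(X)$ be the union
of $\partial Y$ over its children $Y$. This set consists of $\partial X$ and some
faces inner to $X$. It contains no face inner to a child.

Since clusters are intervals, we can run the loop of Algorithm~\ref{alg:main} by
traversing the cluster tree. The procedure Sweep receives a table $D$ of the
current distances in $H$ between the faces of $\partial X$. It performs the
iterations for the nodes of $X$ and returns the updated table. The first call has
$X=V$ and an empty table.

\begin{algorithm}
\caption{Sweep(cluster $X$, table $D$)}
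\begin{algorithmic}[1]
\IF{$X=\{v_i\}$}
  \STATE if $i<n$, perform iteration $i$ of Algorithm~\ref{alg:main} and update
  $D$
\ELSE
  \STATE extend $D$ to $W(X)$, with new entries $0$ on the diagonal and $\infty$
  off it \label{line:extend}
  \FOR{each child $Y$ of $X$, in order}
    \STATE $D|_{\partial Y}:=\mathrm{Sweep}(Y,D|_{\partial Y})$
    \label{line:recurse}
    \FOR{each $z\in\partial Y$}
      \STATE $D[p,q]:=\min\{D[p,q],\,D[p,z]+D[z,q]\}$ for all $p,q\in W(X)$
      \label{line:pivot}
    \ENDFOR
  \ENDFOR
  \STATE save a copy $D_X$ of $D$
\ENDIF
\RETURN $D|_{\partial X}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Given correct distances, Sweep passes on, saves and returns correct distances. A
call on a singleton takes constant time.
\end{lemma}
\begin{proof}
If $X=\{v_i\}$, the edges inserted in iteration $i$ join faces of $\partial X$.
So all the required distances can be computed in the constant-size graph formed
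by $D$ and these edges.

Otherwise, note that an edge present before the call belongs to an arc with an
end outside $X$. The faces inner to $X$ are therefore isolated in $H$, and $D$ is
correct after Line~\ref{line:extend}. Assume it is correct before the call on a
child $Y$ and, by induction, that this call is correct. Call the edges inserted
during it {\em new} and the earlier ones {\em old}. A face incident to a new edge
has a node in $Y$. A face that is incident to an old edge, or lies in $W(X)$, has
a node outside $Y$.

Split a shortest path between $p,q\in W(X)$ into maximal old and new subpaths. By
the two observations just made, every splitting point and both ends of every new
subpath lie in $\partial Y$. So after Line~\ref{line:recurse}, each subpath is at
least as long as the entry of $D$ for its ends. Line~\ref{line:pivot} is
Floyd--Warshall with intermediate vertices restricted to $\partial Y$, so it
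leaves $D[p,q]\le\dist_H(p,q)$. Equality holds because every finite entry is the
length of a walk in $H$.
\end{proof}

For Line~\ref{line:phi} of Algorithm~\ref{alg:main}, take $o\in W(V)$. Then $D_V$
gives $\phi$ on $W(V)$, and the next lemma extends $\phi$ down the cluster tree.
This reaches every face, since every face lies in some $\partial\{v\}$.

\begin{lemma}\label{lem:down}
For every non-singleton cluster $X\ne V$ and $q\in W(X)\setminus\partial X$,
\[
\phi(q)=\min_{p\in\partial X}\bigl(\phi(p)+D_X[p,q]\bigr).
\]
\end{lemma}
\begin{proof}
Each finite term is the length of an $o$-to-$q$ walk. The face $q$ is inner to
$X$ and $o$ is not. On a shortest $o$-to-$q$ path, let $p$ be the last face not
inner to $X$. All subsequent edges belong to arcs with both ends in $X$. So
$p\in\partial X$, and these edges were present when $D_X$ was saved. The term for
this $p$ is therefore at most $\phi(q)$.
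\end{proof}

\begin{theorem}
Algorithm~\ref{alg:main} computes a maximum flow in $O(n^{1.5}\log n)$ time.
\end{theorem}
\begin{proof}
For a non-singleton cluster $X$, let $k(X)=\sum_Y|\delta(Y)|$, summed over its
children. The work at $X$ in Sweep and Lemma~\ref{lem:down} is $O(k(X)^3)$. All
other work, including listing the sets $\partial X$, takes $O(n\log n)$ time in
total. An arc between two children has an end in the separator of $X$, and
degrees are at most three, so
\[
k(X)\le|\delta(X)|+6\sqrt{8|X|}\le|\delta(X)|+17\sqrt{|X|}.
\]
Let $K_d=\bigl(\sum k(X)^3\bigr)^{1/3}$, summed over the non-singleton clusters
at depth $d$, and let $K_{-1}=0$. Over the same clusters,
$\sum|\delta(X)|^3\le K_{d-1}^3$, because the sum of the cubes over a set of
siblings is at most the cube of their sum. Also
$\sum|X|^{1.5}\le n\sqrt{(2/3)^d n}$. The triangle inequality for the
$\ell_3$-norm gives
\[
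K_d\le K_{d-1}+17\sqrt n\,(2/3)^{d/6}.
\]
Hence $K_d=O(\sqrt n)$ for all $d$, and each of the $O(\log n)$ depths costs
$O(n^{1.5})$.
\end{proof}

We note that a small change removes the logarithm. Enlarge the separator $Z$ of
each cluster $X$ by a second separator, in which a node's weight is its number of
arcs in $\delta(X)$. Write $|\delta(Y)|=\alpha_Y+\beta_Y$, where
$\alpha_Y=|\delta(Y)\cap\delta(X)|$ for a component $Y$ of $G[X]-Z$, and
$\alpha_Y=0$ for a singleton of $Z$. Then $\alpha_Y\le\frac23|\delta(X)|$, so
$\sum_Y\alpha_Y^3\le(2/3)^2|\delta(X)|^3$, while $\sum_Y\beta_Y\le6|Z|$. The
$\ell_3$-norm $B_d$ of the numbers $|\delta(X)|$ at depth $d$ thus satisfies
$B_{d+1}\le(2/3)^{2/3}B_d+O(\sqrt n\,(2/3)^{d/6})$. It follows that $B_d$, and
with it $K_d$, is $O(\sqrt n\,(2/3)^{d/6})$, and the total time is $O(n^{1.5})$.

\end{document}
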